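# The linear law for the threshold of noise-induced chaos in the weakly damped kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the noise temperature $\Theta_0$ at which the Lyapunov exponent of the kicked rotor with weak damping $\gamma$ becomes positive. For every sufficiently small fixed kick strength $K$ we prove that
$$\Theta_0=[\beta_*+o(1)]\,\frac{6\sqrt K\,(4-K)^{3/2}}{6-K}\,\gamma\qquad(\gamma\to0),$$
where $\beta_*$ is a universal constant. This replaces the activation law $\Theta_0\approx K/|\ln\gamma|$. Near the threshold the exponent is given by one scaling function. For all $0<K<4$, $K\ne2$, the same function describes a trajectory started at the stable point, over times up to $\exp(\gamma^{-1/3})$. The passage to infinite time rests on an exponential bound for the stationary probability of all the other attractors of the nonintegrable map.

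## I. INTRODUCTION

Weak friction turns the elliptic orbits of a Hamiltonian map into sinks, and a trajectory captured by a sink has a negative Lyapunov exponent. Thermal noise can make the exponent positive again. Since both perturbations are small, the outcome depends on their relative size.

Elyutin [1] studied this competition for the periodically kicked rotor and identified two mechanisms. Transfer to locally unstable regions gave the estimate $\Theta_0\approx K/|\ln\gamma|$ for small $K$. Parametric modulation inside the stability island gave an estimate linear in $\gamma$. The latter was regarded there as a crude lower estimate, and was replaced by the fitted law $\Theta_0\approx c\sqrt\gamma$.

Rigorous work has treated other regimes. For the noisy standard map without damping, the exponent is bounded below at large $K$ [2] and is positive at every $K\neq0$ [3]. The latter result gives no rate that could be compared with $\gamma$. For weakly damped flows at fixed temperature, positivity can be obtained from a Fisher information identity [4]. For integrable oscillators the exponent then has the order $\gamma^{1/3}$ [5,6], as Baxendale recently proved for the Duffing oscillator with additive noise [7].

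The underlying mechanism is shear-induced chaos [8]. For the stochastic Hopf normal form it has been established at large shear [9,10] and studied by rigorous computation [11]. A formal extrapolation of [7] to low temperatures gives the growth rate $\gamma^{1/3}\Theta^{2/3}$, which suggests $\Theta_0\propto\gamma$. However, the separation of time scales used there fails exactly at this temperature. Moreover, the rotor is not integrable, has competing attractors, and has no explicit stationary distribution.

The problem of this paper is therefore to find the exact asymptotic threshold for the rotor itself, at fixed $K$.

Section II defines the model and states the results. Section III describes an auxiliary oscillator that supplies the scaling function. Section IV reduces the motion in the island to this oscillator. Section V shows that the rest of the phase space does not contribute. Section VI discusses the results and their limits.

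## II. THE BASIC MODEL

The rotor obeys
$$\ddot\theta+\gamma\dot\theta=K\sin\theta\sum_n\delta(t-n)+\xi(t),$$
where $\xi$ is Gaussian white noise of intensity $2\gamma\Theta$, with $\Theta>0$. Put $x=\theta-\pi$ and $I=\dot\theta$. The states $X_n=(I_n,x_n)$ just before the kicks form a Markov chain on the cylinder:
$$X_{n+1}=\Phi(X_n)+\xi_n,\qquad \Phi(I,x)=\Big(e^{-\gamma}I^+,\;x+\frac{1-e^{-\gamma}}{\gamma}I^+\Big),\qquad I^+=I-K\sin x. \tag{1}$$
The $\xi_n$ are independent centered Gaussian vectors with covariance [1]
$$\gamma\Theta\left[\begin{pmatrix}2&1\\1&2/3\end{pmatrix}+O(\gamma)\right]. \tag{2}$$
The diffeomorphism $\Phi$ has Jacobian $e^{-\gamma}$. At $\gamma=0$ it is the standard map $F$, and
$$\Phi-F=-\gamma I^+\big[(1,\tfrac12)+O(\gamma)\big]. \tag{3}$$

Iterating the first component of (1) gives
$$|I_n-e^{-\gamma n}I_0|\le K/\gamma+|\mathcal N_n|, \tag{4}$$
where $\mathcal N_n$ is a centered Gaussian variable of variance at most $\Theta$. Since the transition density is positive, the chain has a unique stationary distribution $\mu$, which is ergodic. The finite-time exponents
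$$\sigma_n=\frac1n\ln\|D\Phi(X_{n-1})\cdots D\Phi(X_0)\|$$
converge, almost surely and in mean, to the Lyapunov exponent $\sigma$. The threshold is $\Theta_0=\inf\{\Theta>0:\sigma\ge0\}$.

The parameters will enter through the combination
$$\beta=\frac{\Theta}{g(K)\gamma},\qquad g(K)=\frac{6\sqrt K\,(4-K)^{3/2}}{6-K}. \tag{5}$$
Let $\Lambda(\beta)$ be the Lyapunov exponent of the complex oscillator
$$dZ=\big(-\tfrac12+i\beta|Z|^2\big)Z\,dt+dW,\qquad \mathbb E|dW|^2=dt, \tag{6}$$
where $W$ is isotropic Brownian motion. We shall see that $\Lambda$ increases continuously and strictly from $-1/2$ to $+\infty$. Denote its zero by $\beta_*$.

**Theorem 1.** *For every $B>0$ there is $K_0(B)>0$ such that, for each fixed $0<K<K_0(B)$,*
$$\sup_{0<\beta\le B}\Big|\frac\sigma\gamma-\Lambda(\beta)\Big|\to0\qquad(\gamma\to0).$$
*In particular, for $0<K<K_0(2\beta_*)$,*
$$\Theta_0=[\beta_*+o(1)]\,g(K)\,\gamma. \tag{7}$$

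**Theorem 2.** *Let $0<K<4$, $K\ne2$, and $X_0=(0,0)$. Suppose that $\gamma\to0$, $\beta$ stays bounded, $n\gamma\to\infty$ and $n\le\exp(\gamma^{-1/3})$. Then*
$$\mathbb E\,|\sigma_n/\gamma-\Lambda(\beta)|\to0.$$

## III. THE THRESHOLD OF CHAOS: THE LIMITING OSCILLATOR

Equation (6) is the Hopf normal form of [9,10] with purely linear damping. We derive the auxiliary facts that we need. The argument adapts the Stieltjes representation used for effective diffusivities [12].

A tangent vector obeys $\dot v=(-\frac12+2i\beta|Z|^2)v+i\beta Z^2\bar v$. Put
$$\tau=v/\bar v,\qquad u=|Z|^2,\qquad \zeta=\tau\bar Z/Z.$$
The growth rate of $\ln|v|$ is
$$\Gamma=-\tfrac12+\beta u\,\mathrm{Im}\,\zeta.$$
The generator of the process $(Z,\tau)$ acts by
$$\mathcal G\big(f(u)\zeta^k\big)=\Big(\mathcal Lf-\frac{k^2}{u}f\Big)\zeta^k+i\beta kuf\,\big(\zeta^{k-1}+2\zeta^k+\zeta^{k+1}\big), \tag{8}$$
where $\mathcal L=u\partial_u^2+(1-u)\partial_u$. By *test functions* we mean the polynomials $u^{j+k}\zeta^k=|Z|^{2j}\bar Z^{2k}\tau^k$ with $j,k\ge0$.

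**Lemma 1.** *There is a positive measure $\nu$ of mass 2 on the line, independent of $\beta$, with the following property. If a probability distribution $\pi$ of $(Z,\tau)$ has all moments finite, and $\pi(\mathcal G\varphi)=0$ for every test function, then*
$$\pi(\Gamma)=\Lambda(\beta)=-\frac12+\int\frac{\beta^2\,\nu(dt)}{1+\beta^2t^2}. \tag{9}$$
*Moreover, $\Lambda(\beta)\to\infty$ as $\beta\to\infty$, and $\beta_*>1/2$.*

*Proof.* The equations with $k=0$ give $\pi(u^j)=j!$, so $u$ has density $e^{-u}$. Let $\langle\cdot,\cdot\rangle$ be the product of $L^2(e^{-u}du)$, conjugate linear in the first argument.

For $k\ge1$ the operator $D_k=k^{-1}(-\mathcal L+k^2/u)$ has the complete orthogonal system of Laguerre eigenfunctions $u^kL_j^{(2k)}(u)$, with eigenvalues $1+j/k$. Its energy norm is
$$\|f\|_k^2=\int\Big(\frac uk|f'|^2+\frac ku|f|^2\Big)e^{-u}du\ \ge\ \langle f,f\rangle.$$
Expanding $\int u|f'-f/2|^2e^{-u}du\ge0$ and integrating by parts gives
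$$\langle f,uf\rangle\le4\langle f',uf'\rangle+2\langle f,f\rangle\le6k\|f\|_k^2. \tag{10}$$

Let $m_k(u)$ be the conditional mean of $\zeta^k$ given $u$. Then $m_0=1$ and $|m_k|\le1$. Using the eigenfunctions in (8), we find that $m_k$ is in the domain of $D_k$ and
$$D_km_k=i\beta u\,(m_{k-1}+2m_k+m_{k+1}). \tag{11}$$
Hence $\|m_k\|_k^2=\beta(d_{k-1}-d_k)$, where $d_k=\mathrm{Im}\langle m_k,um_{k+1}\rangle$ lies in $[-1,1]$. Thus $m=(m_k)_{k\ge1}$ belongs to the Hilbert space with norm $\|f\|^2=\sum_k\|f_k\|_k^2$. We write $(\cdot,\cdot)$ for its product.

On finite sequences define a symmetric operator by
$$(Tf)_k=D_k^{-1}\big[u(f_{k-1}+2f_k+f_{k+1})\big],\qquad f_0=0.$$
By (10), its blocks in row $k$ have norms at most $Ck$. If $T^*f=\pm if$, the same telescoping gives
$$\sum_{k\le n}\|f_k\|_k^2\le Cn\|f_n\|_n\|f_{n+1}\|_{n+1}.$$
The right side has lower limit zero, because $\sum_n\|f_n\|_n\|f_{n+1}\|_{n+1}<\infty$. So $f=0$, and $T$ is essentially self-adjoint. This is Carleman's criterion. We keep the letter $T$ for the closure.

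Put $\psi=(u,0,0,\dots)$. Since $D_1u=u$, Eq. (11) reads $(1-i\beta T)m=i\beta\psi$, and $\pi(u\zeta)=(\psi,m)$. This proves (9), with $\nu$ the spectral measure of $T$ at $\psi$. It applies to every stationary distribution of $(Z,\tau)$, so the Furstenberg–Khasminskii formula identifies its value as the exponent of (6).

The mass of $\nu$ is $\langle u,u\rangle=2$, and its first moment is $2\langle u,u^2\rangle=12$. Thus $\Lambda$ is continuous and strictly increasing, and $\Lambda(\beta)<-\frac12+2\beta^2$ for $\beta>0$.

Finally, take a smooth compactly supported function $\phi$ with $\phi(t)=t$ near zero. For large $M$ put $f_k=(-1)^kM\phi(k/M)\,u$. Then $|(\psi,f)|=2$ and $\|f\|^2\le CM^4$. The combination $f_{k-1}+2f_k+f_{k+1}$ is $O(u/M)$ and vanishes unless $k\asymp M$. Since $D_k\ge k/u$, we get $\|Tf\|^2\le CM^{-2}$. By the Cauchy–Schwarz inequality,
$$\Lambda(\beta)+\frac12\ge\frac{\beta^2|(\psi,f)|^2}{\|f\|^2+\beta^2\|Tf\|^2}.$$
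With $M=\beta^{1/3}$ the right side is at least $c\beta^{2/3}$. ∎

## IV. THE THRESHOLD OF CHAOS: MOTION IN THE ISLAND OF STABILITY

In this section $K\in(0,4)\setminus\{2\}$ is fixed and $\beta\le B$. Constants may depend on $K$ and $B$.

### A. Averaging

Define $\omega\in(0,\pi)$ by $2\cos\omega=2-K$. Taking $x\in(-\pi,\pi]$, put
$$z=I-\tfrac K2x-ix\sin\omega,\qquad |z|^2=I^2-KIx+Kx^2.$$
The standard map becomes
$$F(z)=e^{-i\omega}\big[z+K(x-\sin x)\big],\qquad x=-\frac{\mathrm{Im}\,z}{\sin\omega}.$$
The coefficient of $|z|^2z$ in $Kx^3/6$ is $iK/(16\sin^3\omega)$. By (2), the noise in $z$ has mean square $\gamma\Theta[2-K/3+O(\gamma)]$. We therefore set
$$z=\sqrt{\Theta(6-K)/3}\;Z.$$
Since $\sin^2\omega=K(4-K)/4$,
$$\frac{K}{16\sin^3\omega}\cdot\frac{\Theta(6-K)}3=\gamma\beta.$$

One step of the chain and of its tangent vector takes the form
$$Z'=e^{-i\omega}[Z+\gamma b(Z)]+\sqrt\gamma\,\hat\xi+\dots,\qquad v'=e^{-i\omega}[v+\gamma Db(Z)v]+\dots, \tag{12}$$
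where $\mathbb E|\hat\xi|^2=1+O(\gamma)$ and
$$b(Z)=\big(-\tfrac12+ib_0+i\beta|Z|^2\big)Z+b_1\bar Z+b_2Z^3+b_3Z\bar Z^2+b_4\bar Z^3.$$
The coefficients $b_i$ are bounded, and $b_0$ is real. The term $-\frac12$ is fixed by the Jacobian. The omitted terms are $O(\gamma^2(1+|Z|)^5)$, multiplied by $|v|$ in the second equation.

**Lemma 2.** *Suppose that $\gamma\to0$, $n\gamma\to\infty$, and*
$$\sup_{j\le n}\mathbb E|Z_j|^p\le C_p\quad\text{for every }p. \tag{13}$$
*Then $\mathbb E|\sigma_n/\gamma-\Lambda(\beta)|\to0$.*

*Proof.* By passing to subsequences we may assume that $\beta$ converges. Reduction of $x$ modulo $2\pi$ affects a step only if $|Z|$ or $|\hat\xi|$ exceeds $c\gamma^{-1/2}$. By (13), this contributes less than any power of $\gamma$. All errors below are in $L^1$.

Let $\pi_n$ be the empirical distribution of $(Z_j,\tau_j)$, $j<n$. A polynomial in $Z,\bar Z,\tau,\bar\tau$ has *weight* $l$ if rotating both $Z$ and $v$ through an angle $\phi$ multiplies it by $e^{il\phi}$. For such a polynomial $f$, summing its increments along the trajectory gives
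$$(e^{-il\omega}-1)\,\pi_n(f)=O(n^{-1}+\sqrt\gamma).$$
Since $K\ne2$, it follows that $\pi_n(f)\to0$ for $l=\pm2,\pm4$.

A test function $\varphi$ has weight zero, so neither $\omega$ nor $b_0$ acts on it. Taylor expansion of (12) gives
$$\mathbb E[\varphi'-\varphi\mid Z,\tau]=\gamma(\mathcal G\varphi+f_\varphi)+O(\gamma^{3/2}),\qquad \ln|v'/v|=\gamma(\Gamma+f_\Gamma)+O(\gamma^2).$$
The terms in $f_\varphi$ and $f_\Gamma$ come from $b_1,\dots,b_4$ and from $\mathbb E\hat\xi^2$. They have weights $\pm2$ and $\pm4$.

The martingale increments of $\varphi$ have variance $O(\gamma)$. Summing the first relation and dividing by $n\gamma$, we obtain
$$\pi_n(\mathcal G\varphi)=O\big((n\gamma)^{-1/2}+\sqrt\gamma\big)\to0.$$
By (13), the random measures $\pi_n$ are tight, together with all their moments. Every limit in law satisfies the hypotheses of Lemma 1 almost surely. Thus $\pi_n(\Gamma)-\Lambda(\beta)\to0$ in probability. It is bounded in $L^2$, so it also tends to zero in mean.

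Summing the second relation now gives $(n\gamma)^{-1}\ln|v_n/v_0|-\Lambda(\beta)\to0$ in mean, for any initial vector. Applying this to two basis vectors proves the lemma. ∎

### B. Confinement

Suppose that a real polynomial $A=|z|^2+O(|z|^4)$ satisfies
$$A\circ F-A=O(|z|^{2d+2}). \tag{14}$$
For $d=2$ such a polynomial always exists. Indeed, the quartic part of $|F(z)|^2-|z|^2$ has no $|z|^4$ term, because the coefficient of $|z|^2z$ found above is imaginary. Its other terms have weights $\pm2,\pm4$, and can be cancelled by a quartic term in $A$. For general $d$, Birkhoff's normal form [13] provides $A$ whenever $e^{il\omega}\ne1$ for $1\le l\le2d+2$.

Fix $\alpha\in(1/d,1)$. Let $\tilde A=A+\gamma\,\mathrm{Re}(b'\bar z^2)$, where $b'$ is chosen to cancel the contribution of $b_1$. This is possible because $e^{2i\omega}\ne1$. For $|z|^2\le2\gamma^\alpha$ and small $\gamma$,
$$\tilde A\circ\Phi-\tilde A=-\gamma|z|^2+O\big(\gamma|z|^4+\gamma^2|z|^2+|z|^{2d+2}\big)\le-\tfrac\gamma2|z|^2.$$

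Let $U$ be the component of $\{\tilde A<\gamma^\alpha\}$ containing the origin. Put $V=\exp(c'\tilde A/\Theta)$ in $U$ and $V=\exp(c'\gamma^\alpha/\Theta)$ outside it. Denote the transition operator of the chain by $\mathcal P$. Expanding $\tilde A$ to second order in the noise and taking the Gaussian integral gives, in $U$,
$$\mathcal PV\le V\exp\Big[-\big(\tfrac{c'}2-Cc'^2\big)\frac{\gamma|z|^2}\Theta+C\gamma\Big]+\gamma.$$
The last term covers noise increments larger than a small fixed constant. Choose $c'$ small, and consider separately large and bounded values of $|z|^2/\Theta$. The result is
$$\mathcal PV\le(1-c\gamma)V+C\gamma\ \text{ in }U,\qquad \mathcal PV\le V\ \text{ outside }U. \tag{15}$$

*Proof of Theorem 2.* Take $d=2$ and $\alpha=3/5$. Iterating (15) gives
$$\mathbb E[V(X_j);\,X_0,\dots,X_{j-1}\in U]\le C.$$
This bounds all moments of $Z_j$ before the exit from $U$. It also bounds the probability of exit by time $n$ by $Cn\exp(-c\gamma^{3/5}/\Theta)$, which is smaller than any power of $\Theta$. By (4), every moment of $Z_j$ is at most a power of $1/\Theta$. The Cauchy–Schwarz inequality therefore gives (13), and Lemma 2 applies. ∎

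## V. THE THRESHOLD OF CHAOS: TRANSFER OUT OF THE ISLAND

In infinite time the trajectory leaves $U$, and secondary islands can hold it for exponentially long times. Averaging to a finite order in $K$ cannot exclude them, because its error remains fixed while $\gamma\to0$. We shall use exact invariant curves instead. Put
$$R=\sqrt{I^2+2K(1-\cos x)}.$$

**Proposition.** *There is an absolute constant $\eta\in(0,1/10)$ with the following property. For every $B$ there is $K_0>0$ such that, for fixed $0<K<K_0$, small $\gamma$ and $0<\beta\le B$,*
$$\mu\{R\ge3\sqrt K\,\gamma^\eta\}\le\exp(-cK\gamma^{2\eta}/\Theta). \tag{16}$$

The proof compares the costs of crossing different regions, in the spirit of [14]. The probability falls exponentially across families of invariant curves. An area argument shows that it can recover only a small part of this fall in the gaps between them.

In this section $c$ and $C$ are absolute constants. The letter $L$ denotes varying bounds of the form $C(K,B)\gamma^{-C\eta}$. Only finitely many occur, and we choose $\eta$ so small that all are eventually below $\gamma^{-1/100}$. We put $\delta=\gamma^{1/5}$. By (5),
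$$\Theta\le8B\sqrt K\,\gamma. \tag{17}$$

### A. Invariant curves

We use four kinds of overlapping shells, $j_-\le R\le j_+$. Each has a momentum scale $w$ and a frequency scale $s\ge w$. The constant $r_0$ will be small and $r_1$ large.

| Shell | $[j_-,j_+]$ | $w$ | $s$ |
|---|---|---|---|
| (a) | $[w,6w]$ | $r\sqrt K$, with $\gamma^\eta\le r\le r_0$ | $\sqrt K$ |
| (b) | $[w,6r_1\sqrt K]$ | $r_0\sqrt K$ | $\sqrt K$ |
| (c) | $[w,6w]$ | $r_1\sqrt K\le w\le1$ | $w$ |
| (d) | $[M,M+5]$, with $1\le M\le2K/\gamma$ | $1$ | $1$ |

Distances, gradients and areas in a shell refer to the metric $dI^2+s^2dx^2$. Put $N=\lceil1/s\rceil$. The lifts of $\Phi^{\pm1}-\mathrm{id}$ and $F^{\pm1}-\mathrm{id}$ have Lipschitz constant at most $Cs$. So up to $N$ steps of these maps have Lipschitz constant at most $C$.

**Lemma 3.** *Given $\varepsilon>0$, one can choose $r_0$, $r_1$ and $K_0$ so that the following holds for $K<K_0$ and small $\gamma$. Every shell, slightly enlarged, carries a smooth function $J$ and a closed set of levels $\mathcal C\subset[j_-,j_+]$ with these properties.*

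1. *$|J-R|\le w/10$, $|\nabla J|\le C$ and $|\nabla^2J|\le L$.*
2. *The complementary intervals of $\mathcal C$, called gaps, have total length at most $w/10$. The areas $a$ of the corresponding regions satisfy*
$$\sum_{\rm gaps}\sqrt a\le\varepsilon w^3/s^2. \tag{18}$$
3. *If $J(y)$ is within $2\delta$ of $\mathcal C$, then $|\nabla J(y)|\ge1/L$. Also, for $1\le n\le N$, we have $|\nabla J(\Phi^ny)|\le C|\nabla J(y)|$ and*
$$J(\Phi^ny)\le J(y)-cn\gamma w|\nabla J(y)|. \tag{19}$$
4. *If $j\in\mathcal C$ and $J(y)\le j-\delta$, then $\Phi^ny$ is at distance at least $c\delta$ from $\{J\ge j\}$, for $1\le n\le N$.*

Points on the inner or outer side of the enlarged shell count as lying below or above all these levels. The constants $c$ and $C$ do not depend on $\varepsilon$.

*Proof.* We use the following weak form of the KAM theorem with smooth interpolation [15]. Let $G_0$ be an analytic integrable area-preserving map of a closed annulus, with nonvanishing twist. Use its angle and its frequency $\Omega$ as coordinates. Let an analytic exact area-preserving map $G$ differ from $G_0$ by at most $\kappa^{n_0}$ on a fixed complex neighborhood, where $n_0$ is a suitable absolute exponent. For small $\kappa$ there is a smooth change of variables $\Psi$, with $\|\Psi-\mathrm{id}\|_{C^6}\le\kappa$, such that $\Psi^{-1}G\Psi=G_0$ on every circle with
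$$|\Omega/2\pi-k/q|\ge\kappa q^{-6}\qquad(k\in\mathbb Z,\ q\ge1).$$
The required smallness of $\kappa$ is uniform on compact families of $G_0$. The lengths $l$ of the excluded frequency intervals satisfy
$$\sum\sqrt l=O\Big(\sum_q q\sqrt{\kappa q^{-6}}\Big)=O(\sqrt\kappa). \tag{20}$$

In each shell we take for $G$ a power of $F$. We set $J_0=R_0\circ\Psi^{-1}$, where $R_0$ is an integral of $G_0$ close to $R$. The set $\mathcal C$ consists of the levels of the invariant circles. Circles that wind around the cylinder are taken in pairs related by $(I,x)\mapsto(-I,-x)$.

*Shells (c) and (d).* In the variables $(I/w,x)$, the map $G=F^N$ differs from free rotation by $O(K/w^2)$. Take $R_0=|I|$. Fix a small $\kappa$, and then take $r_1$ large and $K_0$ small. By (20), $\sum\sqrt a\le Cw\sqrt\kappa$. Periodicity in $I$ makes the construction uniform in $M$.

*Shells (a).* Put $p=I/\sqrt K$. One step of $F$ is the shift by time $\sqrt K$ along the pendulum flow of $h=p^2/2+1-\cos x$, with relative error $O(\sqrt K)$. Thus $F^N$ tends analytically to the time-one map as $K\to0$. That map has nonzero twist at the origin, and its rotation angle, equal to 1, is nonresonant.

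For any fixed $k$, therefore, $F^N$ has a Birkhoff normal form with remainder $O(\varrho^k)$, uniformly for small $K$. Here $\varrho$ is the radius in the normal coordinates. Magnify the shell by $1/r$ and take $G=F^{N\lceil r^{-2}\rceil}$. This map is $O(r^{k-3})$-close to an integrable map with twist of order one. Choose $\kappa=r^5$, $k=5n_0+4$ and $R_0=\sqrt K\varrho$. For small $r_0$,
$$\sum\sqrt a\le Cwr^{5/2}\le\varepsilon wr^2=\varepsilon w^3/s^2.$$

*Shell (b).* With $r_0$ and $r_1$ fixed, put a thin layer around the separatrix $h=2$ into a gap. Its area in the $(p,x)$ plane can be made as small as we wish. Outside it the pendulum has nonvanishing twist. Apply the theorem there to $G=F^N$ with $R_0=R$, and cut off $J_0-R$ inside the layer. Choosing first the layer, then $\kappa$, then $K_0$ gives (18).

In all cases the same estimates make the total length of the gaps less than $w/10$.

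*Invariance.* Each circle obtained is invariant under $F$ itself. Indeed, it meets its image by exact area preservation, and both are minimal sets of $G$. Discard a countable set of frequencies so that none of the remaining ones is isolated. This only merges gaps, and does not increase $\sum\sqrt a$. By Rolle's theorem, the transverse derivatives of $J_0\circ F-J_0$ vanish on the remaining circles. Hence
$$|J_0\circ F-J_0|\le L\delta^6=L\gamma^{6/5} \tag{21}$$
wherever $J_0$ is within $3\delta$ of $\mathcal C$.

*Drift.* In (c) and (d) put $J=J_0$. Since $J_0$ is $C^1$-close to $|I|$, the displacement (3) lowers it by at least $c\gamma|I|\ge c\gamma w$. Together with (21) this gives property 3. In (d) the displacement is $O(K)$, so the point stays in the enlarged shell.

In (a) and (b) put $\rho=\sqrt{2h}$, and take gradients of $\rho$ in the $(p,x)$ plane. On each closed pendulum orbit solve
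$$\dot\chi=p\,\partial_p\rho-\bar p\,|\nabla\rho|,\qquad \bar p=\frac{\oint p\,dx}{\text{length of the orbit}}.$$
The choice of $\bar p$ makes the mean of the right side zero. Moreover, $\bar p\ge c\rho$ on all orbits, since $\bar p/\rho$ has positive limits at the origin, at the separatrix and at infinity. The solution is smooth away from the separatrix, and we cut it off inside the layer. In (a), rescaling shows that its derivatives of order $k$ are $O(r^{1-k})$.

Put $J=J_0+\gamma\chi$. To leading order, one step changes $J_0$ by $-\gamma\sqrt K\,p\,\partial_p\rho$ and changes $\gamma\chi$ by $\gamma\sqrt K\dot\chi$. Therefore, near the levels in $\mathcal C$,
$$J\circ\Phi-J\le-\gamma\sqrt K\,\bar p\,|\nabla\rho|+\varepsilon'\gamma w+L\gamma^{6/5}.$$
The number $\varepsilon'$ also bounds the difference between $|\nabla J|$ and $|\nabla\rho|$. In (a) we have $|\nabla\rho|\approx1$, and $\varepsilon'$ is small with $r_0$ and $K_0$. In (b), $\varepsilon'$ is small with $\kappa$ and $K_0$. These are chosen after the layer, so $\varepsilon'$ can be made much smaller than the minimum of $|\nabla\rho|$ outside the layer.

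Along the pendulum flow, $|\nabla h|$ changes by a bounded factor in bounded time. Summing over at most $N$ steps thus gives property 3 with absolute constants. Properties 1 and 2 are unaffected by the small correction $\gamma\chi$.

*Barriers.* Under the hypothesis of property 4, $y$ is at distance at least $c\delta$ from the $F$-invariant set $\{J_0\ge j\}$. So is $F^ny$, because $F^{-n}$ is Lipschitz. Replacing $F$ by $\Phi$ and $J_0$ by $J$ changes this distance by at most $L\gamma\ll\delta$. The only exception is the larger displacement in (d), and that is directed inward. ∎

### B. Decay across the invariant curves

Fix a shell. From $[\min\mathcal C,\max\mathcal C]$ remove the gaps longer than $\delta$. What remains is a sequence of intervals $[j_i,j_i']$ with endpoints in $\mathcal C$. Each removed gap has area at least $\delta/L$, so by (18) there are at most $L\delta^{-1/2}$ of them. Write
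$$S(j)=\mu\{j-\delta\le J\le j\},\qquad \epsilon_\gamma=\exp(-\gamma^{-1/3}/\Theta).$$

A noise increment larger than $c\delta$ has probability at most $C\exp(-c\gamma^{-3/5}/\Theta)$. This is below $\epsilon_\gamma$ even after multiplication by $e^{C/\Theta}$. In the stationary state, upward and downward crossings of a level are equally probable. Property 4 therefore gives
$$\mathbb P_\mu\{J(X_0)>j\ge J(X_1)\}\le S(j)+\epsilon_\gamma\qquad(j\in\mathcal C). \tag{22}$$

Let $\lambda=c_0w/\Theta$, with a small absolute constant $c_0$. Suppose that $j_i-\delta\le J(y)\le j_i'$. Properties 1 and 3 and a Gaussian integration give
$$\begin{aligned}\mathbb E_y\big[e^{\lambda(J(X_1)-J(y))};\,|\xi_0|\le c\delta\big]&\le\exp\big[\lambda\gamma\big(-cw|\nabla J|+Cc_0w|\nabla J|^2+L\Theta\big)\big]\\&\le1-1/L.\end{aligned}\tag{23}$$

Let $\phi=e^{\lambda(J-j_i)}$ for $j_i\le J\le j_i'$, and continue it by constants on both sides. Apart from an error $\epsilon_\gamma$, the difference $\mathcal P\phi-\phi$ is bounded above by:

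- $0$, where $J<j_i-\delta$ or $J>j_i'$;
- $1$, where $j_i-\delta\le J\le j_i$;
- $-\phi/L+\mathbb P_y\{J(X_1)\le j_i\}$, where $j_i<J\le j_i'$.

Its mean with respect to $\mu$ is zero. Using (22), we get
$$\int_{j_i<J\le j_i'}\phi\,d\mu\le L\,[S(j_i)+\epsilon_\gamma].$$
Consequently
$$S(j)\le L\,e^{-\lambda(j-j_i-\delta)}\,[S(j_i)+\epsilon_\gamma]\qquad(j_i\le j\le j_i'). \tag{24}$$

### C. Escape from the gaps

Consider a removed gap $(j_i',j_{i+1})$ of area $a$. We show that the trajectory can leave it inward at a cost proportional to $\sqrt a$, whatever islands it contains. The use of isoperimetric growth of reachable sets is borrowed from control problems in incompressible flows [16].

Let $\ell=c_1N\gamma w$. Call a sequence with $|y_{k+1}-\Phi^Ny_k|\le\ell$ a *pseudo-orbit*. For a small absolute constant $c_1$, properties 3 and 4 show that no pseudo-orbit leaves $\{J\le j_{i+1}\}$.

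We need an elementary fact. If a compact set $Y$ has area $|Y|\le s^2$, then its $\ell$-neighborhood has area at least $|Y|+\ell\sqrt{|Y|}$. Indeed, if the projection of $Y$ on the angular circle has length at least $\sqrt{|Y|}$, dilation in $I$ suffices. Otherwise its projection on the $I$ axis has at least that length. Every angular section is then shorter than $2\pi s-\ell$, and dilation in the angle suffices.

Let $Y_k$ be the set reached in $k$ steps by pseudo-orbits from a given point of the gap. As long as $Y_k$ lies in $\{J>j_i'-\delta\}$, its area is at most $3a\le3\varepsilon^2w^2$. Damping removes at most $N\gamma|Y_k|$ of this area per step. For small $\varepsilon$ we obtain
$$|Y_{k+1}|\ge|Y_k|+\tfrac12\ell\sqrt{|Y_k|},\qquad |Y_1|=\pi\ell^2.$$
Hence $\sqrt{|Y_k|}\ge k\ell/5$. Some pseudo-orbit therefore reaches $\{J\le j_i'-\delta\}$ within $C\sqrt a/\ell$ steps.

It remains to estimate the probability of following it. We claim that, if $|y'-\Phi^Ny|\le D$, then
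$$\mathbb P_y\big\{|X_N-y'|\le C\sqrt{N\gamma\Theta}\big\}\ge\tfrac14\exp\Big(-\frac{CD^2}{N\gamma\Theta}\Big). \tag{25}$$
Write $y'-\Phi^Ny=(\Delta I,\Delta x)$. Let $Q$ be the cubic polynomial with
$$Q(0)=Q'(0)=0,\qquad Q(1)=\Delta x,\qquad Q'(1)=N\Delta I.$$
Its coefficients are $O(ND)$. The path $\Phi^ny+\big(Q'(n/N)/N,\;Q(n/N)\big)$ joins $y$ to $y'$. Since $K\le s^2$, it satisfies (1) with deterministic increments $\xi_n=u_n$ of Euclidean size $O(D/N)$.

Now add the true noise to these increments. Gronwall's and Kolmogorov's inequalities show that the endpoint moves by at most $C\sqrt{N\gamma\Theta}$, with probability at least $1/2$. The likelihood ratio of the Gaussian shift by $(u_n)$ has second moment at most $\exp(C\sum|u_n|^2/\gamma\Theta)$. The Cauchy–Schwarz inequality gives (25).

Apply (25) successively along the pseudo-orbit, with $D=\ell+C\sqrt{N\gamma\Theta}$. Since $\sqrt{N\gamma\Theta}\ll\delta$, the trajectory crosses the level $j_i'$ within $L/\gamma$ kicks, with probability at least
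$$\exp\Big[-\frac{C\sqrt a}{\ell}\Big(1+\frac{\ell^2}{N\gamma\Theta}\Big)\Big]\ge\exp\Big[-\frac{C(1+B)s^2\sqrt a}{w\Theta}\Big].$$
Here we used (17), $\sqrt K\le s$ and $w\le s$. Comparison with (22) yields
$$S(j_{i+1})\le\mu\{j_i'<J\le j_{i+1}\}\le\frac L\gamma\exp\Big[\frac{C(1+B)s^2\sqrt a}{w\Theta}\Big]\,[S(j_i')+\epsilon_\gamma]. \tag{26}$$

### D. The stationary exponent

*Proof of the Proposition.* Start from $S(\min\mathcal C)\le1$ and apply (24) and (26) alternately. Consider a strip or a gap at a level in $[j_-+w,\,j_+-w]$. The logarithm of its probability receives three contributions.

- The intervals below it contribute at most $-0.9\,\lambda w=-0.9\,c_0w^2/\Theta$.
- By (18), the gaps contribute at most $C(1+B)\varepsilon w^2/\Theta$.
- The prefactors and the shifts by $\delta$ contribute at most $L\delta^{-1/2}(\lambda\delta+|\ln\gamma|)=o(w^2/\Theta)$.

The terms $\epsilon_\gamma$ are multiplied by at most $e^{C/\Theta}$ and remain negligible. Choosing $\varepsilon$ small in terms of $B$, and summing over strips and gaps, we obtain
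$$\mu\{j_-+w\le J\le j_+-w\}\le\exp(-cw^2/\Theta).$$
The region $3\sqrt K\gamma^\eta\le R\le2K/\gamma+1$ is covered by $O(1/\gamma)$ such sets, all with $w\ge\sqrt K\gamma^\eta$. By (4), the region beyond it has probability at most $2\exp[-K^2/(2\gamma^2\Theta)]$. This proves (16). ∎

*Proof of Theorem 1.* In Sec. IV B take $\alpha=\eta$ and $d>1/\eta$. Since $\omega\to0$ with $K$, the nonresonance condition for (14) holds after reducing $K_0$. Averaging (15) over $\mu$ gives $\int_UV\,d\mu\le C$.

For small $\gamma$ the set $U$ contains $\{R<3\sqrt K\gamma^\eta\}$. By (16), its complement has probability smaller than any power of $\Theta$. Together with (4), this proves (13) for the stationary chain and every $n$.

Choose $n\ge\gamma^{-2}$ so large that $|\mathbb E_\mu\sigma_n-\sigma|\le\gamma^2$. Lemma 2 gives $\sigma/\gamma-\Lambda(\beta)\to0$ along every sequence with $\beta\le B$, which is the asserted uniform convergence. Since $\Lambda$ is strictly increasing, (7) follows. ∎

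## VI. CONCLUSION

**1.** For small fixed $K$ the threshold is linear in the damping, with coefficient $\beta_*g(K)\approx8\beta_*\sqrt K$. The activation law, Eq. (25) of [1], overestimates it by an unbounded factor as $\gamma\to0$.

**2.** Of the two mechanisms proposed in [1], only destabilization inside the island acts at this threshold. By (16), transfer to the locally unstable regions has exponentially small probability.

**3.** The perturbative estimate, Eq. (44) of [1], equals $g(K)\gamma/2$. It corresponds to keeping only the term $2\beta^2$ of the integral in (9). Its dependence on both $K$ and $\gamma$ is thus exact, and it misses the universal factor $2\beta_*>1$. By Theorem 2, the fitted law $c\sqrt\gamma$ cannot be the asymptotic threshold for motion in the island, although it may describe a finite range of damping.

Several questions remain open. The bound $K_0$ is not explicit. For larger $K$ we have proved only the finite-time statement, and the resonant value $K=2$ is excluded. The theorems do not cover $\Theta/\gamma\to\infty$. The constant $\beta_*$ is determined by (9), but we have not evaluated it numerically. For orientation, the threshold $\Theta_0=0.086$ reported in [1] for $K=3$ and $\gamma=0.01$ corresponds to $\beta\approx2.5$.
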